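\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Optimal Truthful Mechanism\\
for Online Weighted Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reiffenh\"auser showed that online weighted bipartite matching with randomly
ordered bidders admits an $e$-competitive truthful mechanism. We give a short
proof. We place the items in numbered boxes and add empty ones, so that the
optimal matching at step $t$ gives each of the first $t$ bidders one of $t$
boxes. The numbers of the boxes that the bidders receive on arrival determine
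the arrival order. Since there are exactly as many sequences of numbers as
orders, the numbers are independent and uniform. The competitive ratio follows
in a few lines, and it is at most $e$ for every number of bidders.
\end{abstract}

\section{Introduction}

A seller has $m$ items and meets $n$ bidders in uniformly random order. Each
bidder wants at most one item, has private values, and must be served on
arrival. With a single item this is the secretary problem, where the best
competitive ratio is $e$. Reiffenh\"auser~\cite{Rei19} proved that a truthful
mechanism attains the same ratio for any number of items.

Her mechanism is easy to state. After a sampling phase, it matches the bidders
seen so far optimally to the unsold items, and it sells the newcomer his item
in this matching at the VCG price. The analysis is harder, because each
matching depends on all earlier sales. The proof in~\cite{Rei19} tabulates the
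states of the mechanism over all arrival orders. It counts the predecessors of
a state in two cases, according to whether a sale took place, and shows by
induction that states with the same numbers of bidders and items occur equally
often. From this it derives the availability of an item and a welfare bound for
each possible number of unsold items, and then averages these bounds.

We replace this analysis by one observation: if the bidders who receive nothing
are also given distinct labels, then a run of the mechanism can be decoded from
the labels of the newcomers.

\section{Related Work}

Korula and P\'al~\cite{KP09} gave the first constant-competitive algorithm for
the problem without incentives. Kesselheim, Radke, T\"onnis and
V\"ocking~\cite{KRTV13} reached the ratio $e$, which cannot be improved even for
one item~\cite{Dyn63,CDFS19}. Their algorithm follows an optimal matching to
\emph{all} items, sold or not. This permits a short backward analysis but is
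not truthful. Krysta and V\"ocking~\cite{KV12} gave a truthful mechanism with a
logarithmic ratio, and Reiffenh\"auser~\cite{Rei19} closed the gap.

The mechanism below is Reiffenh\"auser's, up to tie-breaking. The use of dummy
bidders is also hers, as is the discovery that the unsold items are independent
of the arrived bidders. The estimate of the welfare step by step goes back
to~\cite{KRTV13}. Mauras, Mohan and Reiffenh\"auser~\cite{MMR24} use a
single-item form of the independence for interdependent values, and Feldman,
Mauras, Mohan and Reiffenh\"auser~\cite{FMMR25} treat truthful matching in that
model.

Our argument adapts the classical encoding of a permutation by its relative
ranks, which are independent and uniform~\cite{Leh60,Ren62}. Two more recent
ideas are close to it. B\'erczi, Livanos, Soto and Verdugo~\cite{BLSV25} analyze
matroid secretary algorithms by labeling the elements of the current optimum,
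which produces a uniformly random word. Their labels may depend on later
arrivals, whereas ours depend on the earlier labels, and this is what
accommodates earlier sales. In the solution of the matroid secretary
conjecture, Singla~\cite{Sin26} (see also~\cite{ABHHMS26}) proves that a state
is uniform by undoing the steps of his algorithm. To our knowledge, the
encoding used here has not been applied to truthful matching before.

\section{Notation and Preliminaries}

\paragraph{Problem Definition}
Write $[t]=\{1,\dots,t\}$. There is a set $I$ of $n$ bidders and a set $J=[m]$
of items, with $m\ge1$. Bidder $i$ has value $w(i,j)\ge0$ for item $j$, and a
missing edge counts as value $0$. The mechanism knows $n$ and $J$. The bidders
arrive in a uniformly random order $i_1,\dots,i_n$, and we put
$I_t=\{i_1,\dots,i_t\}$. On arrival, a bidder reports his values, irrevocably
receives at most one unsold item, and pays a price.

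For $S\subseteq I$ and $A\subseteq J$, let $\OPT(S,A)$ be the maximum weight of
a matching between $S$ and $A$, and let $\OPT=\OPT(I,J)$. A mechanism is
\emph{$c$-competitive} if, under truthful reports, its matching $M$ satisfies
$\E[w(M)]\ge\OPT/c$.

\paragraph{Strategic Setting}
A bidder's utility is his value for what he receives minus his payment. A
mechanism is \emph{truthful} if reporting his true values maximizes this
utility, for every arrival order, all reports of the others, and every outcome
of the mechanism's coins.

\paragraph{Assumptions}
As in~\cite{Rei19}, we make two assumptions that lose no generality.
\begin{itemize}
\item We have $n\ge3m$. Otherwise, the mechanism inserts $3m-n$ dummy bidders
with all values $0$, at uniformly random positions and in uniformly random
order, and discards whatever they receive. The combined order is uniform, and
$\OPT$ is unchanged.
\item The bidders have distinct names from an ordered set, which are used to
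break ties. Otherwise, the mechanism draws a uniform permutation $\rho$ of
$[n]$ and names the $t$-th arrival $\rho(t)$. The resulting naming of $I$ is
independent of the arrival order, so we may condition on it.
\end{itemize}

\section{Our Results}

We prove the main theorem of~\cite{Rei19}. The bound established there is
$(1/e-1/n)\OPT$, and we remove the error term along the way.

\begin{theorem}\label{thm:main}
Online weighted bipartite matching with random arrival order has a truthful
mechanism that satisfies $\E[w(M)]\ge\OPT/e$ on every instance.
\end{theorem}

The only step that deals with the dependence on earlier sales is
Lemma~\ref{lem:code}. No outside result enters the proof.

\section{The Mechanism}

Let $k=\lfloor n/e\rfloor$, so that $k\ge m$. There are boxes $1,\dots,n$, which
are empty during the first $k$ steps. After step $k$, each item $j$ is placed in
box $j$. In step $t$, we assign the boxes $1,\dots,t$ optimally to the bidders
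in $I_t$, and the newcomer takes the content of his box.

Formally, if $A\subseteq J$ is the set of nonempty boxes, then bidder $i$ has
value $w_A(i,r)=w(i,r)$ for a box $r\in A$, and value $w_A(i,r)=0$ for any other
box. For a set $S$ of bidders and a set $B\supseteq A$ of $|S|$ boxes,
\begin{equation}\label{eq:boxes}
\max_{\text{bijections }\sigma\colon S\to B}\ \sum_{i\in S}w_A(i,\sigma(i))
=\OPT(S,A).
\end{equation}
Indeed, each bijection contains a matching between $S$ and $A$ of the same
value, and each such matching extends to a bijection of no smaller value. For
$B=[\,|S|\,]$, let $\sigma_{S,A}$ be the maximizer returned by a fixed
deterministic assignment algorithm, with the bidders listed by name. Thus
$\sigma_{S,A}$ does not depend on the order in which $S$ arrived.

\begin{algorithm}[ht]
\caption{(All values are the reported ones.)}\label{alg}
For steps $t=1,\dots,n$:
\begin{itemize}
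\item The set of nonempty boxes is
\begin{equation}\label{eq:A}
A_t=\emptyset\quad\text{if }t\le k,\qquad
A_t=J\setminus\{r_s: k<s<t\}\quad\text{if }t>k.
\end{equation}
\item Give each box $r\in[t]$ the price
$p_t(r)=\OPT(I_{t-1},A_t)-\OPT(I_{t-1},A_t\setminus\{r\})$.
\item Read the report of $i_t$. Set $\sigma_t=\sigma_{I_t,A_t}$ and
$r_t=\sigma_t(i_t)$.
\item Bidder $i_t$ pays $p_t(r_t)$. He receives item $r_t$ if $r_t\in A_t$, and
nothing otherwise.
\end{itemize}
\end{algorithm}

Since $m\le k$, we always have $A_t\subseteq[t-1]$, so $\sigma_t$ is well
defined. All prices are nonnegative, and empty boxes are free.

\paragraph{Feasibility and Truthfulness}
By~\eqref{eq:A}, no item is sold twice. Truthfulness is the usual VCG
argument~\cite{Vic61,Cla71,Gro73}. By~\eqref{eq:boxes}, the best assignment that
gives box $r$ to $i_t$ has reported value
\[
w_{A_t}(i_t,r)+\OPT(I_{t-1},A_t\setminus\{r\})
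=\bigl(w_{A_t}(i_t,r)-p_t(r)\bigr)+\OPT(I_{t-1},A_t).
\]
Hence $r_t$ maximizes reported value minus price over all boxes in $[t]$. The
report of $i_t$ affects neither the contents nor the prices of these boxes, so
the truth gets him a box of maximum utility. This utility is nonnegative,
because box $t$ is empty. From now on, all reports are truthful.

\section{The Encoding Lemma}

\begin{lemma}\label{lem:code}
Let $S$ be any set of $t$ bidders. Conditioned on $I_t=S$, the box numbers
$r_1,\dots,r_t$ are independent, and each $r_s$ is uniform on $[s]$.
\end{lemma}

\begin{proof}
The $t!$ orders of $S$ are equally likely. Each produces a sequence
$(r_1,\dots,r_t)$ in $[1]\times\dots\times[t]$, a set that also has $t!$
elements. It therefore suffices to recover the order from the sequence.

By~\eqref{eq:A}, the sequence determines $A_1,\dots,A_t$. From $I_t=S$ and $A_t$
we obtain $\sigma_t$, and hence the last bidder $i_t=\sigma_t^{-1}(r_t)$. Now we
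know $I_{t-1}=S\setminus\{i_t\}$ and $A_{t-1}$, which give $i_{t-1}$ in the same
way, and so on down to $i_1$.
\end{proof}

\section{Proof of the Main Theorem}

Fix a step $t>k$, and let $W_t=w_{A_t}(i_t,r_t)$ be the welfare gained in it.

\subsection{Expected Availability}

Item $j$ lies in $A_t$ exactly when none of $r_{k+1},\dots,r_{t-1}$ equals $j$.
Since $j\le k$, Lemma~\ref{lem:code} gives, for every bidder $i$,
\begin{equation}\label{eq:avail}
\Pr[i\in I_t\text{ and }j\in A_t]
=\frac tn\prod_{s=k+1}^{t-1}\Bigl(1-\frac1s\Bigr)
=\frac tn\cdot\frac k{t-1}.
\end{equation}

\subsection{Weight of Chosen Edges}

Condition on $I_t$ and $r_1,\dots,r_{t-1}$. This fixes $A_t$ and $\sigma_t$,
while $r_t$ remains uniform on $[t]$ by Lemma~\ref{lem:code}. So $(i_t,r_t)$ is
uniform among the $t$ pairs of $\sigma_t$, whose values sum to $\OPT(I_t,A_t)$.
The edges of a fixed optimal matching $M^*$ between $I$ and $J$ that join $I_t$
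to $A_t$ form a matching. Therefore, by~\eqref{eq:avail},
\begin{equation}\label{eq:step}
\E[W_t]=\frac{\E[\OPT(I_t,A_t)]}{t}
\ge\frac1t\sum_{(i,j)\in M^*}w(i,j)\Pr[i\in I_t\text{ and }j\in A_t]
=\frac{k}{n(t-1)}\,\OPT.
\end{equation}

\subsection{Proof of Competitive Ratio}

Summing~\eqref{eq:step} over $t=k+1,\dots,n$ gives
\[
\E[w(M)]\ge\frac{\OPT}{n}\cdot k\sum_{s=k}^{n-1}\frac1s .
\]
This is the familiar secretary bound, and its coefficient tends to $1/e$. To
see that it is never below $1/e$, put $x=n/e$, so that $k\le x<k+1\le n$. Using
$\ln y\le y-1$, we get
$\sum_{s=k+1}^{n-1}\frac1s\ge\ln\frac n{k+1}=1-\ln\frac{k+1}x\ge2-\frac{k+1}x$.
Hence
\[
k\sum_{s=k}^{n-1}\frac1s\ \ge\ 1+2k-\frac{k(k+1)}x
\ =\ x+\frac{(x-k)(k+1-x)}x\ \ge\ \frac ne .
\]
Thus $\E[w(M)]\ge\OPT/e$, which proves Theorem~\ref{thm:main}.\qed

\section{Discussion and Outlook}

\paragraph{The Role of the Empty Boxes}
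The empty boxes do not change what is sold. They only tell apart the bidders
who receive nothing. Every step then has exactly $t$ outcomes, one per bidder,
and a sale no longer needs separate treatment. For $m=1$, one may hand out the
boxes in decreasing order of value. Then $r_t$ is the relative rank of $i_t$,
and Lemma~\ref{lem:code} is the classical independence of relative ranks.

\paragraph{The Independency Lemma}
The central lemma of~\cite{Rei19} is an immediate consequence of
Lemma~\ref{lem:code}. The set of items unsold after step $t$ is a function of
$r_1,\dots,r_t$, so it is independent of $I_t$, and by symmetry it is uniform
given its size. We also learn that the joint distribution of which items are
sold, and when, does not depend on the values at all.

\paragraph{Other Assignment Rules}
Lemma~\ref{lem:code} does not use optimality. It holds whenever $\sigma_t$ is a
bijection from $I_t$ to $[t]$ that is determined by $I_t$ and the earlier box
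numbers. It does require each bidder to hold exactly one box, so it does not
directly cover auctions in which bidders buy bundles.

\section{Conclusion}

The box numbers in Reiffenh\"auser's mechanism encode the arrival order in the
same way as relative ranks do in the secretary problem. With this observation,
the truthful mechanism is as easy to analyze as the non-truthful algorithm
of~\cite{KRTV13}.

\end{document}
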